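\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fT}{{\mathfrak T}}

\title{Commuting Phases and the Symmetry Algebras\\
of Extended Kepler--Coulomb 3D Classical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical extended Kepler--Coulomb systems in 3 dimensions form two families, with 3 and 4 parameters in the potential, indexed by rational numbers $(k_1,k_2)$. Kalnins and Miller (2012) constructed 5 independent polynomial symmetries for these systems, computed their structure relations, and found that they close rationally but not polynomially. For the 4-parameter system with $k_1=k_2=1$ they obtained polynomial closure with a 6th generator, subject to an identity of order 12. We give a short proof of these results. The phases of the two raising symmetries are constant where the momenta vanish, and this forces them to commute. The structure relations of both families, for all $(k_1,k_2)$, then follow from the chain rule. For $k_1=k_2=1$ the generators are expressed through the scalar products of four vectors in a 3-dimensional space. Polynomial closure becomes vector algebra, and the identity of order 12 is the vanishing of a Gram determinant.
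\end{abstract}

\section{Introduction}\label{intro}

A classical Hamiltonian $\cH$ with 3 degrees of freedom is superintegrable if it has 5 functionally independent constants of the motion, $\cH$ among them, that are polynomial in the momenta. We call such a constant a symmetry, and its degree in the momenta its order. The symmetries form an algebra under the Poisson bracket
\[
\{f,g\}=\sum_j\left(\frac{\partial f}{\partial x_j}\frac{\partial g}{\partial p_{x_j}}
-\frac{\partial f}{\partial p_{x_j}}\frac{\partial g}{\partial x_j}\right).
\]
A set of generators \emph{closes polynomially} if their double brackets, and the products of two of their brackets, are polynomials in the generators. It \emph{closes rationally} if all iterated brackets are rational functions of the generators and their first brackets.

The extended Kepler--Coulomb systems are modeled on the construction of Tremblay, Turbiner and Winternitz \cite{TTW}. They are given by three functions in involution,
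\begin{gather}
\cH=p_r^2+\frac{\alpha}{r}+\frac{\cL_2}{r^2},\qquad
\cL_2=p_{\theta_1}^2+\frac{\cL_3}{\sin^2(k_1\theta_1)}+\frac{\delta}{\cos^2(k_1\theta_1)},\nonumber\\
\cL_3=p_{\theta_2}^2+\frac{\beta}{\cos^2(k_2\theta_2)}+\frac{\gamma}{\sin^2(k_2\theta_2)},\label{ham}
\end{gather}
on the region $r>0$, $0<k_j\theta_j<\pi/2$. Here $k_j=p_j/q_j$ with $p_j$, $q_j$ coprime positive integers. This is the 4-parameter system. The 3-parameter system has $\delta=0$ and admits a generator of lower order.

For $k_1=k_2=1$, Verrier and Evans \cite{VE} found a 4th order symmetry of the 4-parameter system, and Tanoudis and Daskaloyannis studied its classical and quantum algebras \cite{TD1,TD2}. Superintegrability for rational $k_1$, $k_2$ appears in work of Kalnins, Kress and Miller \cite{KKM}. The structure theory is due to Kalnins and Miller \cite{KM}. We prove their theorem in the following form, for all $p_j$, $q_j$ and all complex values of the parameters.
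\begin{enumerate}\itshape
\item[(i)] Both systems are superintegrable, with explicit generators $\cH$, $\cL_2$, $\cL_3$, $\cJ$, $\cK_0$. The order of $\cK_0$ is $2(p_1q_2+p_2q_1-1)$. The order of $\cJ$ is $2p_1+q_1-1$ for the 3-parameter system and twice this for the 4-parameter system.
\item[(ii)] These generators are built from raising and lowering symmetries that obey \eqref{ladder1}--\eqref{ladder3}. The polynomial symmetries obey \eqref{pure}, \eqref{mixed} and \eqref{Rdef}--\eqref{R3}.
\item[(iii)] The 5 generators close rationally. They do not close polynomially.
\item[(iv)] For the 4-parameter system with $k_1=k_2=1$, a permutation of the Cartesian axes gives a further 4th order symmetry $\cJ_0'$. The 6 generators are linearly independent, close polynomially, and satisfy the identity \eqref{gram} of order 12.
\end{enumerate}

In \cite{KM} the raising symmetries are products of elementary factors, and the structure relations are assembled from the Poisson brackets of these factors. This is done once for each potential, with $p_j$, $q_j$ odd. Part (iv) rests there on an ansatz and a series of large polynomial identities. Here we never compute the bracket of two factors. One geometric observation gives all the relations in (ii), and elementary vector identities give (iv).

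Several ingredients are borrowed. The factors, and the subtraction that lowers the order of a generator, come from \cite{KKM,KM}, as does the idea of excluding polynomial closure by a non-square. Ra\~nada \cite{Ranada} proves superintegrability in 2D by comparing the rates at which such factors rotate. Action-angle treatments of related systems are given in \cite{Gonera,HLNSY,KNS}, and a symmetry algebra is derived in \cite{HNS} for an angular part already written in action-angle variables. Normalizing angles on a Lagrangian submanifold is a standard device \cite{Duistermaat}; see also Wolpert's reflection argument \cite{Wolpert}. Our point is that the explicit factors already carry this normalization. For (iv) we use the $sl(2)$ realization employed by Ballesteros and Herranz \cite{BH} and by Latini, Marquette and Zhang \cite{LMZ}, who give the relations of the Euclidean system in any dimension. What we add to it is a fourth, null, vector that accounts for the quartic symmetries.

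In Section~\ref{phases} we introduce the factors and show that two combinations of their phases commute. In Section~\ref{systems} we deduce (i)--(iii) for both potentials together. Section~\ref{flat} proves (iv), and Section~\ref{final} comments on the scope of the results.

\section{The phase construction}\label{phases}

Put $\ell=\sqrt{\cL_2}$, $m=\sqrt{\cL_3}$ and
\begin{gather*}
X_1=\delta-\cL_3-\cL_2\cos(2k_1\theta_1)-i\ell\sin(2k_1\theta_1)p_{\theta_1},\qquad
Y_1=\alpha+\frac{2\cL_2}{r}+2i\ell p_r,\\
X_2=\gamma-\beta+\cL_3\cos(2k_2\theta_2)+im\sin(2k_2\theta_2)p_{\theta_2},\\
Y_2=2\cL_3\cot^2(k_1\theta_1)+\cL_3-\cL_2+\delta+2im\cot(k_1\theta_1)p_{\theta_1}.
\end{gather*}
Up to powers of $i$ these are the 4-parameter factors of \cite{KM}. A bar will denote a change in the sign of the explicit $i$. Eliminating the squared momentum by \eqref{ham}, we find
\begin{gather}
X_1\overline{X_1}=Y_2\overline{Y_2}=\cQ:=(\cL_2-\cL_3-\delta)^2-4\delta\cL_3,\nonumber\\
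X_2\overline{X_2}=U:=(\cL_3-\gamma-\beta)^2-4\beta\gamma,\qquad
Y_1\overline{Y_1}=S:=\alpha^2+4\cH\cL_2.\label{norms}
\end{gather}
For $Y_1$ this is immediate. For $X_1$ and $Y_2$, set $t=\cos(2k_1\theta_1)$, $s=\cot^2(k_1\theta_1)$ and use
\[
(1-t^2)p_{\theta_1}^2=(1-t^2)\cL_2-2(1+t)\cL_3-2(1-t)\delta,\qquad
sp_{\theta_1}^2=-\cL_3s^2-(\cL_3-\cL_2+\delta)s-\delta.
\]
The computation for $X_2$ is that for $X_1$ with $(\cL_3,\gamma,\beta)$ in place of $(\cL_2,\cL_3,\delta)$.

For now let $\alpha,\beta,\gamma>0$ and $\delta\ge0$; Section~\ref{poly} removes this restriction. Let $\Sigma$ be the submanifold on which all momenta vanish. On $\Sigma$ we have $\cL_2,\cL_3,Y_1>0$ and
\[
-X_1=Y_2=\cL_3\cot^2(k_1\theta_1)-\delta\tan^2(k_1\theta_1),\qquad
X_2=\gamma\cot^2(k_2\theta_2)-\beta\tan^2(k_2\theta_2).
\]
Choose a point of $\Sigma$ with $r=1$ and $\theta_1$, $\theta_2$ so small that the four factors and the three derivatives $\partial_r\cH$, $\partial_{\theta_1}\cL_2$, $\partial_{\theta_2}\cL_3$ are nonzero. In a phase space neighborhood of this point the factors have smooth arguments, and we define
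\[
\phi=\frac{\arg X_1}{2k_1}-\arg Y_1,\qquad \psi=\frac{\arg X_2}{2k_2}-\frac{\arg Y_2}{2k_1}.
\]

Let a dot denote $\{\,\cdot\,,G\}$, where $G$ is one of $\cH$, $\cL_2$, $\cL_3$. By \eqref{norms} each factor $Z$ moves on a circle, so its argument changes at the rate $-\operatorname{Re}\dot Z/\operatorname{Im}Z$. Where the momenta are nonzero this gives
\[
\dot\phi=\ell\left(\frac{\dot\theta_1}{p_{\theta_1}}-\frac{1}{r^2}\frac{\dot r}{p_r}\right),\qquad
\dot\psi=m\left(\frac{\dot\theta_2}{p_{\theta_2}}-\sigma\frac{\dot\theta_1}{p_{\theta_1}}\right),\qquad
\sigma=\frac{1}{\sin^2(k_1\theta_1)}.
\]
By Hamilton's equations, $(\dot r/p_r,\dot\theta_1/p_{\theta_1},\dot\theta_2/p_{\theta_2})$ equals $2(1,r^{-2},\sigma r^{-2})$, $2(0,1,\sigma)$ and $2(0,0,1)$ for the three choices of $G$. Hence, by continuity on the whole neighborhood,
\begin{equation}\label{conj}
\{\phi,\ell\}=\{\psi,m\}=1,\qquad \{\phi,m\}=\{\psi,\ell\}=\{\phi,\cH\}=\{\psi,\cH\}=0.
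\end{equation}

The key fact is that the remaining bracket vanishes:
\begin{equation}\label{key}
\{\phi,\psi\}=0.
\end{equation}
Indeed, the factors are real on $\Sigma$, so $\phi$ and $\psi$ are constant there. Their derivatives in $r$, $\theta_1$, $\theta_2$ thus vanish on $\Sigma$, and so does $\{\phi,\psi\}$. By \eqref{conj} and the Jacobi identity, $\{\phi,\psi\}$ is invariant under the flows of $\cH$, $\ell$, $m$. These flows are transverse to $\Sigma$, since the matrix $\partial(\cH,\ell,m)/\partial(r,\theta_1,\theta_2)$ is triangular with nonzero diagonal. Starting from $\Sigma$ they therefore fill a neighborhood of our point, and \eqref{key} holds on it.

We conclude that any two functions of $\cH$, $\ell$, $m$, $\phi$, $\psi$ have the bracket
\begin{equation}\label{can}
\{f,g\}=f_\phi g_\ell-f_\ell g_\phi+f_\psi g_m-f_mg_\psi.
\end{equation}

\section{The extended Kepler--Coulomb systems with 3- and 4-parameter potentials}\label{systems}

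When $\delta=0$, both $X_1$ and $\cQ$ are squares:
\[
X_1^{1/2}=\sin(k_1\theta_1)p_{\theta_1}-i\ell\cos(k_1\theta_1),\qquad
\cQ^{1/2}=X_1^{1/2}\,\overline{X_1^{1/2}}=\cL_2-\cL_3.
\]
So for the 3-parameter system we may use half-integer powers of $X_1$, taking $\arg X_1=2\arg X_1^{1/2}$. Set
\[
(a,b)=\begin{cases}(q_1/2,\ p_1)&\text{(3 parameters)},\\ (q_1,\ 2p_1)&\text{(4 parameters)},\end{cases}
\qquad c=p_1q_2,\qquad d=p_2q_1,\qquad n=2p_1p_2.
\]
In both cases $b=2k_1a$ and $n=2k_2c=2k_1d$, so that $an=bd$. The raising and lowering symmetries are
\[
\cJ^+=X_1^a\,\overline{Y_1}^{\,b},\qquad \cJ^-=\overline{\cJ^+},\qquad
\cK^+=X_2^c\,\overline{Y_2}^{\,d},\qquad \cK^-=\overline{\cK^+}.
\]
By \eqref{norms},
\begin{equation}\label{ladder1}
\cJ^+\cJ^-=\cP_1:=\cQ^aS^b,\qquad \cK^+\cK^-=\cP_2:=U^c\cQ^d,
\end{equation}
and in polar form
\[
\cJ^\pm=\sqrt{\cP_1}\,e^{\pm ib\phi},\qquad \cK^\pm=\sqrt{\cP_2}\,e^{\pm in\psi}.
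\]

Now \eqref{can} gives every bracket. All four functions commute with $\cH$, and
\begin{equation}\label{ladder2}
\begin{aligned}
\{\cL_3,\cJ^\pm\}&=0,&\quad \{\cL_2,\cJ^\pm\}&=\mp2ib\ell\cJ^\pm,&\quad
\{\cJ^+,\cJ^-\}&=2ib\ell\,\frac{\partial\cP_1}{\partial\cL_2},\\
\{\cL_2,\cK^\pm\}&=0,& \{\cL_3,\cK^\pm\}&=\mp2inm\cK^\pm,&
\{\cK^+,\cK^-\}&=2inm\,\frac{\partial\cP_2}{\partial\cL_3}.
\end{aligned}
\end{equation}
For signs $\epsilon$, $\epsilon'$ the mixed bracket is
\[
\frac{\{\cJ^\epsilon,\cK^{\epsilon'}\}}{\cJ^\epsilon\cK^{\epsilon'}}
=\frac{i\epsilon b}{2}\,\partial_\ell\log\cP_2-\frac{i\epsilon'n}{2}\,\partial_m\log\cP_1.
\]
Only the common factor $\cQ$ of $\cP_1$ and $\cP_2$ contributes. Writing $\cQ_j=\partial\cQ/\partial\cL_j$, that is, $\cQ_2=2(\cL_2-\cL_3-\delta)$ and $\cQ_3=2(\cL_3-\cL_2-\delta)$, we obtain
\begin{equation}\label{ladder3}
\cQ\{\cJ^\epsilon,\cK^{\epsilon'}\}=ibd\,(\epsilon\ell\cQ_2-\epsilon'm\cQ_3)\,\cJ^\epsilon\cK^{\epsilon'}.
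\end{equation}

\subsection{Structure relations for the polynomial symmetries}\label{poly}

Expanding the products and using $(i\ell)^2=-\cL_2$, $(im)^2=-\cL_3$, we can write
\[
\cJ^\pm=\cJ_2\pm i\ell\cJ_1,\qquad \cK^\pm=\cK_2\pm im\cK_1,
\]
where $\cJ_1$, $\cJ_2$, $\cK_1$, $\cK_2$ are polynomial in the momenta and the parameters. No parity assumption is needed. (For odd $p_j$, $q_j$ the functions so named in \cite{KM} are ours multiplied by $\pm2$.) They commute with $\cH$, and \eqref{ladder1}, \eqref{ladder2} are equivalent to
\begin{equation}\label{pure}
\begin{aligned}
\cJ_2^2+\cL_2\cJ_1^2&=\cP_1,&\qquad \cK_2^2+\cL_3\cK_1^2&=\cP_2,\\
\{\cL_3,\cJ_1\}&=\{\cL_3,\cJ_2\}=0,& \{\cL_2,\cK_1\}&=\{\cL_2,\cK_2\}=0,\\
\{\cL_2,\cJ_1\}&=-2b\cJ_2,& \{\cL_3,\cK_1\}&=-2n\cK_2,\\
\{\cL_2,\cJ_2\}&=2b\cL_2\cJ_1,& \{\cL_3,\cK_2\}&=2n\cL_3\cK_1,\\
\{\cJ_1,\cJ_2\}&=b\big(\partial\cP_1/\partial\cL_2-\cJ_1^2\big),&
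\{\cK_1,\cK_2\}&=n\big(\partial\cP_2/\partial\cL_3-\cK_1^2\big).
\end{aligned}
\end{equation}
In the bracket of \eqref{ladder3} the factors $\ell$ and $m$ behave as constants, because $\ell$ commutes with the $\cK$'s and $m$ with the $\cJ$'s. Comparing the coefficients of $\epsilon\epsilon'$, $\epsilon$, $\epsilon'$ and $1$, we get
\begin{equation}\label{mixed}
\begin{aligned}
\cQ\{\cJ_1,\cK_1\}&=bd\,(\cQ_2\cJ_2\cK_1-\cQ_3\cJ_1\cK_2),\\
\cQ\{\cJ_1,\cK_2\}&=bd\,(\cQ_2\cJ_2\cK_2+\cL_3\cQ_3\cJ_1\cK_1),\\
\cQ\{\cJ_2,\cK_1\}&=-bd\,(\cQ_3\cJ_2\cK_2+\cL_2\cQ_2\cJ_1\cK_1),\\
\cQ\{\cJ_2,\cK_2\}&=bd\,(\cL_3\cQ_3\cJ_2\cK_1-\cL_2\cQ_2\cJ_1\cK_2).
\end{aligned}
\end{equation}

Both sides of \eqref{pure} and \eqref{mixed}, like the brackets with $\cH$, are analytic on the connected phase space and polynomial in the parameters. These identities therefore hold everywhere, and for all complex parameters. Recombining them gives \eqref{ladder1}--\eqref{ladder3} in the same generality.

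\subsection{Generators of reduced order}\label{reduced}

Regard $\cL_2$, $\cL_3$ as independent symbols in the factors. Putting $m=\cL_3=0$ gives the constant term $\cD_2$ of $\cK_2$ as a polynomial in $\cL_3$. For the 4-parameter system, putting $\ell=\cL_2=0$ does the same for $\cJ_2$. So there are polynomial symmetries $\cK_0$ and, with 4 parameters, $\cJ_0$ such that
\begin{alignat*}{2}
\cK_2&=\cL_3\cK_0+\cD_2,&\qquad \cD_2(\cL_2)&=(\gamma-\beta)^c(\delta-\cL_2)^d,\\
\cJ_2&=\cL_2\cJ_0+\cD_1,& \cD_1(\cL_3)&=\alpha^b(\delta-\cL_3)^a.
\end{alignat*}
The generators are $\cH$, $\cL_2$, $\cL_3$, $\cJ$, $\cK_0$, where $\cJ=\cJ_1$ for 3 parameters and $\cJ=\cJ_0$ for 4 parameters. In the formulas below the upper line refers to the first case and the lower line to the second.

By \eqref{pure}, all brackets of generators vanish except for
\begin{equation}\label{Rdef}
\cR_1=\{\cL_2,\cJ\}=\begin{cases}-2b\cJ_2,\\ 2b\cJ_1,\end{cases}\qquad
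\cR_2=\{\cL_3,\cK_0\}=2n\cK_1,\qquad \cR_3=\{\cJ,\cK_0\},
\end{equation}
and
\begin{equation}\label{Rsq}
\frac{\cR_1^2}{4b^2}=\begin{cases}\cP_1-\cL_2\cJ^2,\\ \big(\cP_1-(\cL_2\cJ+\cD_1)^2\big)/\cL_2,\end{cases}\qquad
\frac{\cR_2^2}{4n^2}=\frac{\cP_2-(\cL_3\cK_0+\cD_2)^2}{\cL_3}.
\end{equation}
The Leibniz rule gives, in the two cases respectively,
\[
\cL_3\cR_3=\{\cJ_1,\cK_2\}+\cD_2'\cR_1,\qquad
\cL_2\cL_3\cR_3=\{\cJ_2,\cK_2\}+\cL_2\cD_2'\cR_1-\cL_3\cD_1'\cR_2,
\]
where $\cD_j'$ is the derivative of $\cD_j$. Hence, by \eqref{mixed},
\begin{equation}\label{R3}
2\cQ\cR_3=A\cR_1+B\cR_2,\qquad A=\frac{2\cQ\cD_2'-d\cQ_2\cK_2}{\cL_3},\qquad
B=\begin{cases}a\cQ_3\cJ_1,\\ (a\cQ_3\cJ_2-2\cQ\cD_1')/\cL_2.\end{cases}
\end{equation}
All these divisions are exact. At $\cL_3=0$ we have $\cQ=(\delta-\cL_2)^2$, so $\cP_2=\cD_2^2$ and $2\cQ\cD_2'=d\cQ_2\cD_2$. At $\cL_2=0$ we have $\cQ=(\delta-\cL_3)^2$, so $\cP_1=\cD_1^2$ and $2\cQ\cD_1'=a\cQ_3\cD_1$. Thus $\cR_1^2$, $\cR_2^2$, $A$ and $B$ are polynomials in the generators.

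We turn to independence. The differentials of $\cH$, $\cL_2$, $\cL_3$ are independent wherever no momentum vanishes, so $\cP_1$ and $\cP_2$ are not identically zero. If one of $\cJ_1$, $\cJ_2$ vanished identically, then by \eqref{pure} so would the other, and so would $\cP_1$. Thus $\cR_1\not\equiv0$, and likewise $\cR_2\not\equiv0$. Suppose that at some point the differentials of the five generators satisfy a linear relation with coefficients $\lambda_1,\dots,\lambda_5$. Evaluating it on the Hamiltonian vector fields of $\cL_2$ and $\cL_3$ gives $\lambda_4\cR_1=\lambda_5\cR_2=0$. At a generic point, then, all $\lambda_j$ vanish, and the system is superintegrable.

To find the orders, give the momenta weight 1 and the parameters weight 2. Then $\cJ_1$, $\cJ_0$, $\cK_0$ are homogeneous of weights $2a+2b-1$, $2a+2b-2$, $2c+2d-2$. We have just seen that they remain nonzero when all parameters vanish, so these weights are their orders. This proves (i) and (ii).

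Finally, let $\fF$ be the field of rational functions of the five generators. The field $\fF(\cR_1,\cR_2)$ is also generated by $\cH$, $\cL_2$, $\cL_3$, $\cJ_1$, $\cJ_2$, $\cK_1$, $\cK_2$, so \eqref{pure} and \eqref{mixed} show that it is closed under brackets. On the other hand, by \eqref{Rsq}, $\cR_1^2$ is nonzero and free of $\cK_0$, while $\cR_2^2$ is a quadratic in $\cK_0$ with distinct roots $(-\cD_2\pm\sqrt{\cP_2})/\cL_3$. Their product is not a square in $\fF$. Hence
\begin{equation}\label{notin}
\cR_1\cR_2\notin\fF.
\end{equation}
The double bracket $\{\cR_1,\cK_0\}$ is not in $\fF$ either: by \eqref{pure} and \eqref{mixed} it has the form $f+g\cR_1\cR_2$ with $f,g\in\fF$ and $g\ne0$. So closure is rational, and both requirements for polynomial closure fail. This proves (iii).

\subsection{The caged isotropic oscillator}

In \cite{KM} the 4-parameter results are carried over to the oscillator by a St\"ackel transform. Here it is enough to change one factor. Replace $\alpha/r$ by $\alpha r^2$ in \eqref{ham} and take
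\[
Y_1=\frac{2\cL_2}{r^2}-\cH+\frac{2i\ell p_r}{r},\qquad S=Y_1\overline{Y_1}=\cH^2-4\alpha\cL_2.
\]
This factor rotates twice as fast as the old one, so we use $\frac12\arg Y_1$ in $\phi$. With $\cJ^+=X_1^{q_1}\overline{Y_1}^{\,p_1}$, $\cP_1=\cQ^{q_1}S^{p_1}$ and $\cD_1=(-\cH)^{p_1}(\delta-\cL_3)^{q_1}$, the structure relations and their proofs are unchanged.

\section{The special case $k_1=k_2=1$}\label{flat}

Consider the 4-parameter Kepler--Coulomb system in the Cartesian coordinates
\[
(x_1,x_2,x_3)=r(\sin\theta_1\cos\theta_2,\ \sin\theta_1\sin\theta_2,\ \cos\theta_1).
\]
With $(\beta_1,\beta_2,\beta_3)=(\beta,\gamma,\delta)$ we have $\cH=\alpha/r+\sum_j(p_{x_j}^2+\beta_j/x_j^2)$, which is symmetric in the three indices. Let $\cJ_0'$ be the symmetry obtained from $\cJ_0$ by exchanging the indices 1 and 3.

On $\mathbb C^3$ define scalar, triple and vector products by
\[
u\cdot w=u^{(1)}w^{(3)}+u^{(3)}w^{(1)}-2u^{(2)}w^{(2)},\qquad [u,w,z]=(u\times w)\cdot z=4\det(u,w,z).
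\]
The matrix of the scalar product has determinant 2, so the identities of Lagrange and Gram read
\begin{equation}\label{lagrange}
\begin{aligned}
(u_1\times u_2)\cdot(w_1\times w_2)&=8\det(u_i\cdot w_j)_{i,j\le2},\\
[u_1,u_2,u_3]\,[w_1,w_2,w_3]&=8\det(u_i\cdot w_j)_{i,j\le3}.
\end{aligned}
\end{equation}
Put $\eta=rp_r$ and $\xi=\cH-\alpha/(2r)$, and introduce the four vectors
\[
v_j=\Big(x_j^2,\ x_jp_{x_j},\ p_{x_j}^2+\frac{\beta_j}{x_j^2}\Big),\quad j=1,2,3,\qquad v_4=(\eta^2,\ \eta\xi,\ \xi^2).
\]
Their scalar products $g_{ij}=v_i\cdot v_j$ are $g_{44}=0$ and, for distinct $i,j\le3$,
\[
g_{jj}=2\beta_j,\qquad
g_{ij}=(x_ip_{x_j}-x_jp_{x_i})^2+\frac{\beta_ix_j^2}{x_i^2}+\frac{\beta_jx_i^2}{x_j^2},\qquad
g_{j4}=(\xi x_j-\eta p_{x_j})^2+\frac{\beta_j\eta^2}{x_j^2}.
\]
The sum $v=v_1+v_2+v_3$ equals $(r^2,\eta,\cH-\alpha/r)$. Hence $v_4$ is a function of $v$, and
\begin{equation}\label{sum}
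v\cdot v=2\cL_2,\qquad v\cdot v_4=r^2\xi^2-\cH\eta^2=\tfrac12\cH\,v\cdot v+\tfrac14\alpha^2.
\end{equation}

We first express the generators through the $g_{ij}$. We have $\cL_3=g_{12}+\beta+\gamma$. From $\cK^+=X_2\overline{Y_2}$,
\begin{align*}
\cK_0&=\cos(2\theta_2)\big(\cL_3\cot^2\theta_1-p_{\theta_1}^2-\delta\tan^2\theta_1\big)
+2\sin(2\theta_2)\cot\theta_1\,p_{\theta_1}p_{\theta_2}+(\gamma-\beta)(2\cot^2\theta_1+1)\\
&=g_{23}-g_{13}+\gamma-\beta.
\end{align*}
Next put $\rho=\alpha+2\cL_2/r$, so that $2(\xi x_3-\eta p_{x_3})=\rho\cos\theta_1+2p_rp_{\theta_1}\sin\theta_1$. From this and from $\cJ^+=X_1\overline{Y_1}^{\,2}$,
\begin{align*}
4g_{34}&=\rho^2\cos^2\theta_1+2\rho p_rp_{\theta_1}\sin(2\theta_1)+4p_r^2(\cL_2\sin^2\theta_1-\cL_3+\delta),\\
\cJ_2&=(\delta-\cL_3-\cL_2\cos(2\theta_1))(\rho^2-4\cL_2p_r^2)-4\cL_2\rho p_rp_{\theta_1}\sin(2\theta_1).
\end{align*}
Thus $\cJ_2+8\cL_2g_{34}=(\rho^2+4\cL_2p_r^2)(\cL_2-\cL_3+\delta)=S\,v\cdot v_3$, which gives
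\[
\cJ_0=\alpha^2+4\cH\,v\cdot v_3-8g_{34},\qquad \cJ_0'=\alpha^2+4\cH\,v\cdot v_1-8g_{14}.
\]
Conversely, $\cL_2$, $\cL_3$, $\cK_0$ determine $g_{12}$, $g_{13}$, $g_{23}$ linearly. Then $\cJ_0$ and $\cJ_0'$ give $g_{34}$ and $g_{14}$, and \eqref{sum} gives $g_{24}$. So the polynomials in the 6 generators form the ring $\fA=\mathbb C[\cH,g_{ij}]$. In particular every $g_{ij}$ commutes with $\cH$.

Now we compute brackets. For $k\le3$ the components of $v_k$ obey the $sl(2)$ relations
\[
\{v_k^{(1)},v_k^{(2)}\}=2v_k^{(1)},\qquad \{v_k^{(1)},v_k^{(3)}\}=4v_k^{(2)},\qquad \{v_k^{(2)},v_k^{(3)}\}=2v_k^{(3)}.
\]
These say that $\{v_k,f\}=\nabla_kf\times v_k$ for any function $f(v_1,v_2,v_3)$, where $\nabla_k$ is the gradient in $v_k$ for our scalar product. If $f=g_{ij}$ with $i<j\le3$, then $\{v,f\}=0$ and so $\{v_4,f\}=0$. Writing $\dot u=\{u,f\}$, we have
\begin{equation}\label{bend1}
\dot v_i=-\dot v_j=v_j\times v_i,\qquad \dot v_k=0\quad(k\ne i,j).
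\end{equation}
This is a bending flow in the sense of Kapovich and Millson \cite{KapMil}.

If $f=g_{i4}$ with $i\le3$, then $\nabla_kf=\Omega$ for $k\ne i$ and $\nabla_if=\Omega+v_4$, where $\Omega$ is the contribution from the dependence of $v_4$ on $v$. The infinitesimal rotation $u\mapsto\Omega\times u$ changes no scalar or triple product, so we may compute their brackets with $f$ from $\dot u=\{u,f\}-\Omega\times u$. We obtain
\begin{equation}\label{bend2}
\dot v_i=v_4\times v_i,\qquad \dot v_4=\cH\,v_4\times v_i,\qquad \dot v_k=0\quad(k\ne i,4).
\end{equation}
Only the middle equation needs an argument. The vector $\dot v_4-\cH\,v_4\times v_i$ is orthogonal to $v_4$ because $g_{44}=0$, to $v_i$ because $\{f,f\}=0$, and to $v$ by differentiating the second identity in \eqref{sum}. These three vectors are generically a basis. Indeed $[v_4,v_i,v]=v\cdot\dot v=\{\cL_2,g_{i4}\}$, which for $i=3$ is $-\cR_1/8\not\equiv0$, and the other cases follow by permuting indices.

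Let $\fT$ be the $\fA$-module spanned by the triple products of $v_1,\dots,v_4$. By \eqref{bend1} and \eqref{bend2}, the bracket of two scalar products lies in $\fT$. The bracket of a triple product with $g_{ij}$ is a sum of terms $\dot v_h\cdot(v_k\times v_l)$, and these lie in $\fA$ by \eqref{lagrange}. So does the product of two triple products. With the Leibniz rule we get
\[
\{\fA,\fA\}\subset\fT,\qquad \fT\,\fT\subset\fA,\qquad \{\fT,\fA\}\subset\fA.
\]
This is polynomial closure, and each structure equation can be read off from \eqref{lagrange}, \eqref{bend1} and \eqref{bend2}.

Four vectors in $\mathbb C^3$ are linearly dependent, so
\begin{equation}\label{gram}
\det\begin{pmatrix}
2\beta&g_{12}&g_{13}&g_{14}\\
g_{12}&2\gamma&g_{23}&g_{24}\\
g_{13}&g_{23}&2\delta&g_{34}\\
g_{14}&g_{24}&g_{34}&0
\end{pmatrix}=0.
\end{equation}
Each term has two entries from the border, of order 4, and two of order at most 2. The generator $\cJ_0'$ enters only through $g_{14}$ and $g_{24}$, with coefficients $-\frac18$ and $\frac18$. The coefficient of $(\cJ_0'/8)^2$ in the determinant is therefore
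\[
(g_{13}+g_{23})^2-4\delta(g_{12}+\beta+\gamma)=\cQ.
\]
So \eqref{gram} is a nontrivial identity of order 12 among the 6 generators, quadratic in $\cJ_0'$. Moreover $\cJ_0'\notin\fF$, for otherwise $\cR_1\cR_2\in\fA\subset\fF$, contrary to \eqref{notin}. Hence the 6 generators are linearly independent, and \eqref{gram} is the minimal equation of $\cJ_0'$ over $\fF$. This proves (iv).

\section{Final comments}\label{final}

The relations in (ii) are determined by the moduli $\cP_1$, $\cP_2$ and the integers $b$, $n$. The denominator $\cQ$ arises in \eqref{ladder3} as a logarithmic derivative, because both moduli contain it as a factor. The proof of \eqref{key} needs only that the brackets \eqref{conj} are constant, that the factors are real at zero momentum, and that the flows are transverse there. It should therefore be useful for longer chains of separated equations, such as those in \cite{KKM}.

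Two questions raised in \cite{KM} are not settled there or here. One is whether the generators have the least possible order for all $k_1$, $k_2$. The other is whether additional discrete symmetry is necessary for polynomial closure once arbitrary further generators are allowed. What is established in that direction is the contrast between (iii) and (iv).

\end{document}
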